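# A short proof of Maillot's JSJ splitting theorem for open 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maillot proved that an open orientable irreducible 3-manifold has a JSJ splitting if it has a triangulation of bounded geometry satisfying four conditions (A)–(D). We give a shorter proof that uses only (A) and a weak form of (B). The idea is to enclose the incompressible tori in compact submanifolds whose boundaries have least total weight. A pigeonhole argument shows that these submanifolds stabilize in each tetrahedron.

## 1. Introduction

We work in the PL category. Throughout, $M$ is a connected, open, orientable, irreducible 3-manifold with a fixed triangulation.

A loop is *essential* if it is not null-homotopic in $M$. *Incompressible* means $\pi_1$-injective. A 3-manifold is *atoroidal* if all its incompressible tori are boundary-parallel. An incompressible torus in $M$ is *canonical* if it can be homotoped off every incompressible torus.

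Following [M1], a *JSJ splitting* of $M$ is a locally finite family $\mathcal S$ of disjoint, properly embedded, incompressible tori and open annuli such that:

1. each piece of $M$ split along $\mathcal S$ is Seifert fibered or atoroidal;
2. each torus of $\mathcal S$ is canonical;
3. each canonical torus is homotopic to a torus of $\mathcal S$;
4. each incompressible torus is homotopic into a Seifert piece.

The *weight* $w(F)$ of a surface in general position is its number of points on the 1-skeleton. The *length* of a loop is the number of times it crosses the 2-skeleton. Call a torus *tight* if it is incompressible, normal, and of least weight in its isotopy class.

### Previous results

The compact theory is due to Jaco–Shalen [JS] and Johannson [Jo], and the approach through canonical tori to Neumann–Swarup [NS]. Maillot showed that an open manifold need not have a JSJ splitting [M2], even if it has one end [M3]. The best existence result I know is [M1, Theorem 1.1]. It gives a JSJ splitting when the triangulation has bounded geometry and the following conditions hold for some constants $C_i$.

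- **(A)** Every canonical torus is isotopic to one of weight at most $C_1$.
- **(B)** Every point of a tight noncanonical torus lies on a *special curve* of length at most $C_2$. Special curves are essential simple closed curves on the torus, of the slope in which other incompressible tori cross it.
- **(C)** If a tight noncanonical torus meets a tetrahedron in more than one disk, then a normal torus of weight at most $C_3$ crosses it essentially and meets it within distance $C_4$ of that tetrahedron.
- **(D)** If two disjoint tight noncanonical tori each meet a tetrahedron in one disk, then an annulus with interior disjoint from them joins special curves on the two tori. This annulus has a spanning arc joining the two disks inside the tetrahedron.

### What is new

**Theorem.** *Suppose that* (A) *holds, together with*

- **(B′)** *every normal disk of every tight noncanonical torus $T$ meets an essential loop in $T$ of length at most $C_2$.*

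*Then $M$ has a JSJ splitting.*

Since (B) implies (B′), this contains Maillot's theorem. It also shows that (C), (D) and bounded geometry can be omitted.

The only earlier proof I know is Maillot's. It uses PL minimal surface theory [JR1], extended to noncompact manifolds. It builds an increasing sequence of "taut graph submanifolds", treating Klein bottles, parallel tori and product ends separately. It then controls their accumulation with (C) and (D), and analyses a limit of normal surfaces.

We keep his plan of enclosing the tori in an increasing sequence, but we choose each term to minimize the total weight of its boundary. Lemma 4, which is the new point, then controls all accumulation. Minimal surfaces, special curves and the separate cases are no longer needed.

No result of [M1] is used. The local finiteness argument in Lemma 2 and the disk argument in Lemma 7 are adapted from that paper. Lemmas 1 and 3 are standard cut-and-paste arguments (compare [JR1] and [NS, §2]), and counting parallel normal disks goes back to Kneser and Haken.

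## 2. Classical facts

If $M$ has no incompressible torus, the empty family is a JSJ splitting, so assume that it has one. Besides the loop theorem, we use the following facts. Results stated in the sources for compact manifolds apply because every compact subset of $M$ lies in a compact irreducible submanifold.

**(F1)** [Ha] The group $\pi_1M$ is torsion-free. A compressible torus containing an essential loop bounds a solid torus.

**(F2)** [Wa, §§3, 5], [Sa, Proposition 4.8] Let $S,S'$ be transverse incompressible tori.

- Inessential curves of $S\cap S'$ can be removed, without creating new curves, by isotoping $S$ across balls bounded by a disk in each surface. Here $S'$ may also be a finite disjoint union of incompressible tori.
- Suppose that $S\cap S'$ is a nonempty union of essential curves and that $S$ can be homotoped off $S'$. Then they bound a *bigon*: a region $(\text{2-gon})\times S^1$ with one side in $S$ and the other in $S'$.
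- If $S,S'$ are disjoint and homotopic, they cobound a product $T^2\times I$. Every incompressible torus in $T^2\times I$ is parallel to both boundary tori.

In particular, incompressible tori that can be homotoped apart can be isotoped apart.

**(F3)** (Haken normalization with a barrier; see [JR2, §3].) An incompressible torus disjoint from a normal surface $F$ is isotopic to a normal torus of no greater weight that is disjoint from $F$.

In the last two facts, $B$ is a compact connected orientable irreducible 3-manifold whose boundary is a nonempty union of incompressible tori, and $B$ is not atoroidal. Surfaces in $B$ are properly embedded.

**(F4)** (Compact JSJ theorem [JS, Jo]; see also [NS].) Either $B$ is Seifert fibered, or it contains an incompressible torus that is not boundary-parallel and can be isotoped off any disjoint union of incompressible annuli and tori.

**(F5)** [Ja, Chapter VI], [Ha, §§1.2, 2.1] If $B$ is Seifert fibered, its fibration is unique up to isotopy. An incompressible annulus that is not boundary-parallel is isotopic to a *vertical* surface, that is, a union of regular fibers. So is any disjoint union of incompressible tori and annuli whose boundary curves are isotopic in $\partial B$ to fibers.

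We often use the following remark. A ball or solid torus contains no incompressible torus. Hence, if its boundary misses a union $F$ of incompressible tori, it misses $F$ altogether.

## 3. Tight tori and canonical tori

**Lemma 1.** *Let $F$ be a locally finite union of disjoint tight tori. Let $S$ be an incompressible torus that can be homotoped off each component of $F$. Then $S$ is isotopic to a tight torus disjoint from $F$. If $S$ is already disjoint from $F$, this can be achieved by an ambient isotopy fixing $F$.*

*Proof.* Among least weight tori isotopic to $S$, in general position with respect to $F$ and the triangulation, choose $S'$ so that $S'\cap F$ has the fewest curves. We show that there are none.

Suppose some curve is inessential. Let $k$ be the least weight of a disk in $S'$ or $F$ bounded by a curve of $S'\cap F$. Some such disk of weight $k$ lies in $F$. Indeed, if $D\subset S'$ has weight $k$, we may take it innermost. Let $E\subset F$ be the disk with $\partial E=\partial D$. Replacing $E$ by $D$ changes a component of $F$ by an isotopy, so tightness gives $w(E)\le k$.

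Now take an innermost disk $E\subset F$ of weight $k$. Replace the disk of $S'$ bounded by $\partial E$ with a copy of $E$ pushed off $F$. This isotopy removes curves without increasing weight, a contradiction.

Suppose instead that $S'\cap F$ is nonempty and all its curves are essential. By (F2) there is a bigon, with sides $A'\subset S'$ and $A\subset F$. Any sheet of $S'$ or $F$ inside it is an incompressible annulus cutting off a smaller bigon, so we may assume there is no such sheet. Tightness of $F$ gives $w(A)\le w(A')$. Pushing $S'$ across the bigon gives the same contradiction.

Thus $S'$ misses $F$, and by (F3) we may take $S'$ tight.

Finally, suppose that $S$ also misses $F$. By (F2), isotope $S$ off $S'$ across balls and bigons. These miss $F$ because their boundaries do. Then $S$ and $S'$ cobound a product. If the product misses $F$, slide $S$ to $S'$. Otherwise slide $S$ to a normal parallel copy of the nearest component of $F$ in the product. ∎

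A normal torus of weight $w$ with $a$ normal arcs and $d$ normal disks satisfies $w-a+d=0$ and $2a\ge3d$, so $d\le 2w$. By (A), a tight canonical torus therefore has at most $2C_1$ disks. Using a spanning tree of its dual graph, we see that its fundamental group, based in any disk, is generated by loops of length less than $4C_1$. Put $\ell=\max(4C_1,C_2)$. Together with (B′), this gives:

> **(H)** Every normal disk of every tight torus $T$ meets an essential loop in $T$ of length at most $\ell$.

**Lemma 2.** *There is a locally finite union $\mathcal C$ of disjoint tight tori, one from each canonical isotopy class. It has the following properties.*

*(a) Every incompressible torus can be isotoped off $\mathcal C$.*

*(b) Let $G\supset\mathcal C$ be a locally finite union of disjoint, properly embedded, incompressible tori and open annuli. Every canonical torus disjoint from $G$ is boundary-parallel in the piece of $M$ split along $G$ that contains it.*

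*Proof.* By (F3), there are only countably many isotopy classes of incompressible tori. Use Lemma 1 to choose disjoint tight representatives of the canonical classes, one at a time. Each has at most $2C_1$ disks. Up to normal isotopy, only finitely many such tori meet a given tetrahedron. The representatives are pairwise nonisotopic, so $\mathcal C$ is locally finite. Lemma 1 now gives (a).

In (b), the torus cobounds a product with a component of $\mathcal C$. Any component of $G$ meeting this product lies in it, so it is compact and hence is a parallel torus. The nearest one gives the required parallelism. ∎

## 4. Least weight blocks stabilize

A *block* is a compact 3-submanifold of $M\setminus\mathcal C$, possibly disconnected, whose boundary consists of incompressible tori. Its components are irreducible and $\pi_1$-injective. They have nonempty boundary because $M$ is open.

**Lemma 3.** *Let $P$ be a block, and let $A\subset M\setminus\mathcal C$ be a compact surface with $A\cap P=\partial A$. Suppose that each component of $A$ is an incompressible torus, or an annulus or Möbius band with essential core. Then a thin regular neighborhood $N$ of $P\cup A$ lies in a block whose boundary is contained in $\partial N$.*

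*Proof.* The curves of $\partial A$ are essential, since $\pi_1M$ is torsion-free. So each component of $\partial N$ is either parallel to an incompressible torus or is a cyclic union of annuli with essential cores. In both cases it is a torus containing an essential loop.

If it is compressible, it bounds a solid torus $V$ by (F1). Every component of $N$ contains an incompressible torus, so $V\cap N=\partial V$. Also $V$ misses $\mathcal C$. Add all these solid tori to $N$. ∎

Let $T_1,T_2,\dots$ represent all isotopy classes of incompressible tori, with repetitions allowed. Put $P_0=\emptyset$. Inductively, among all blocks whose interior contains both $P_{n-1}$ and a torus isotopic to $T_n$, **choose $P_n$ to minimize $w(\partial P_n)$.**

Such blocks exist. Isotope $T_n$ off $\mathcal C$, remove its inessential intersections with $\partial P_{n-1}$, and apply Lemma 3 to $P_{n-1}$ and $A=T_n\setminus\operatorname{Int}P_{n-1}$.

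We may also take all components of $\partial P_n$ tight. To do so, apply Lemma 1 to them in turn, keeping fixed $\mathcal C$, $\partial P_{n-1}$ and the components already treated. The resulting block is again a candidate, and its total boundary weight is no larger.

The surfaces $\mathcal C,\partial P_1,\partial P_2,\dots$ are now disjoint and normal. Any block containing $P_n$ is a candidate at step $n$, so

$$\text{no block containing }P_n\text{ has boundary weight less than }w(\partial P_n).\tag{$*$}$$

A *slab* is the region $(\text{disk})\times I$ of a tetrahedron between two disjoint normal disks of the same type. It meets the faces of the tetrahedron in rectangles. A *gap* of $P_n$ on an edge $e$ is a component of $e\setminus\operatorname{Int}P_n$.

**Lemma 4.** *Each edge $e$ contains a finite set $Z$ that meets every gap on $e$ of every $P_n$.*

*Proof.* Identify $e$ with $[0,1]$ and fix a tetrahedron $\sigma\supset e$. Each point $x\in e\cap\bigcup_n\partial P_n$ is a corner of a normal disk in $\sigma$. By (H), choose an essential loop of length at most $\ell$ that starts in this disk and lies on the same torus. *Label* $x$ by the sequence of tetrahedra, faces and normal disk types through which the loop passes. There are only finitely many labels.

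Let $Z$ consist of the endpoints of $e$, the points of $e\cap\mathcal C$, and, for each label that occurs, the supremum of the points with that label.

Suppose that a gap $[a,b]$ of $P_n$ misses $Z$. Then $a,b\in\partial P_n$, and some point $y>b$ has the same label as $a$. Let
$$D_0,D_1,\dots,D_k=D_0\qquad\text{and}\qquad D'_0,D'_1,\dots,D'_k=D'_0$$
be the disks visited by the loops of $a$ and $y$. The disks $D_i$ and $D'_i$ have the same type. They are distinct for $i=0$, and hence for every $i$. So they bound a slab $\Sigma_i$, and consecutive slabs share a rectangle.

Every normal disk of $\partial P_n\cup\mathcal C$ in $\Sigma_i$ is parallel to $D_i$. The shared rectangles match these disks bijectively from one slab to the next, preserving their order. In $\Sigma_0$, the first such disk after $D_0$ is the one through $b$. Let $\Pi_i\subset\Sigma_i$ be the slab between $D_i$ and the first such disk after it.

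The slabs $\Pi_i$ form a closed chain, glued along rectangles. Like $\Pi_0$, each of them misses $\mathcal C$ and meets $P_n$ exactly in its top and bottom disks. A loop running along the chain is homotopic to the loop of $a$, so it is essential.

If a slab is repeated, the chain splits into two shorter closed chains, at least one of which is essential. We may therefore pass to an essential closed chain of distinct slabs. In each slab take a band $(\text{arc})\times I$ joining the entry and exit rectangles, so that consecutive bands match. Let one of the arcs touch one corner of its disk, and let the arcs otherwise avoid corners.

The bands form an embedded annulus or Möbius band $A\subset M\setminus\mathcal C$, with essential core and with $A\cap P_n=\partial A$. It meets the 1-skeleton in exactly one segment, whose ends both lie on $\partial P_n$. A thin regular neighborhood $N$ of $P_n\cup A$ therefore satisfies
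$$w(\partial N)=w(\partial P_n)-2.$$
By Lemma 3, this contradicts $(*)$. ∎

**Lemma 5.** *Let $\sigma$ be a tetrahedron. For all sufficiently large $m$ and all $n>m$, each component of $\sigma\cap(P_n\setminus\operatorname{Int}P_m)$ is a slab between a disk of $\partial P_m$ and a disk of $\partial P_n$.*

*Proof.* Let $e$ be an edge of $\sigma$, and let $Z$ be as in Lemma 4, including the endpoints of $e$. The sets $e\setminus\operatorname{Int}P_n$ decrease, so their intersection with $Z$ is eventually constant. From then on no gap disappears. The number of gaps is then nondecreasing and at most $|Z|$, so it too is eventually constant.

Thus, for large $m<n$, each gap of $P_m$ contains exactly one gap of $P_n$, and the two contain the same endpoints of $e$. It follows that each component $Q$ of $\sigma\cap(P_n\setminus\operatorname{Int}P_m)$ misses the vertices of $\sigma$, and meets the edges only in segments joining $\partial P_m$ to $\partial P_n$.

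A region of a triangle that is cut out by disjoint normal arcs and contains no vertex is a rectangle or a hexagon. Around each face of $Q$ in $\partial\sigma$, the normal arcs alternate between $\partial P_m$ and $\partial P_n$. A hexagon has three normal arcs, so it cannot occur. All these faces are therefore rectangles, and $Q$ is a slab. ∎

Exhaust $M$ by finite unions of tetrahedra $K_n$, with $K_n\subset\operatorname{Int}K_{n+1}$.

**Proposition 6.** *There are blocks $W_1\subset W_2\subset\cdots$, bounded by tight tori, such that $W_{n+1}\cap K_n=W_n\cap K_n$ for all $n$, and every incompressible torus is isotopic into some $\operatorname{Int}W_n$.*

*Proof.* By Lemma 5, after passing to a subsequence of $(P_n)$, the part of $P_{n+1}\setminus\operatorname{Int}P_n$ in $K_{n+1}$ consists of slabs. These form a product $(\partial P_n\cap K_{n+1})\times I$ in which each interval fiber lies in a single open simplex.

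Slide $\partial P_{n+1}$ along these fibers toward $\partial P_n$. Slide it all the way inside $K_n$, and not at all near the frontier of $K_{n+1}$. This extends to an ambient isotopy that preserves every simplex and fixes $\mathcal C$. Its final map $g_n$ satisfies
$$g_n(P_{n+1})\supset P_n,\qquad g_n(P_{n+1})\cap K_n=P_n\cap K_n.$$
Put $W_n=g_1\circ\dots\circ g_{n-1}(P_n)$. The maps $g_i$ preserve each $K_n$, as well as normality, weight and isotopy classes, so the $W_n$ have the stated properties. ∎

## 5. The splitting

Put $W=\bigcup_nW_n$. Then
$$W\cap K_n=W_n\cap K_n\quad\text{for all }n.$$
So $W$ is a 3-submanifold, closed as a subset of $M$ and disjoint from $\mathcal C$, and $\partial W$ is a locally finite normal surface. Every incompressible torus is isotopic into $\operatorname{Int}W$. In particular,

$$\text{every incompressible torus disjoint from }\operatorname{Int}W\text{ is canonical.}\tag{$**$}$$

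**Lemma 7.** *Each component $F$ of $\partial W$ is an incompressible torus or open annulus.*

*Proof.* Let $c\subset F$ be an inessential simple closed curve. Choose $n$ so that $\operatorname{Int}K_n$ contains every tetrahedron that can be reached from one meeting $c$ by crossing at most $\ell$ faces. Then $c$ lies on $\partial W_n$, and bounds a disk $D$ there.

A normal disk of $\partial W_n$ that meets $D$ either meets $c$ or lies in $D$. In the second case, the essential loop given by (H) must leave $D$, and so meets $c$. In both cases the normal disk lies in $\operatorname{Int}K_n$. Hence $D\subset\operatorname{Int}K_n$, and so $D\subset F$. By the loop theorem, $F$ is $\pi_1$-injective.

Next fix a normal disk of $F$, and apply (H) to it as a disk of $\partial W_n$. For large $n$, the resulting loop lies in $\operatorname{Int}K_n$ and hence in $F$. So $\pi_1F\ne1$.

Any two based loops in $F$ lie on a common torus of some $\partial W_n$, so they commute in $\pi_1M$. Thus $\pi_1F$ is nontrivial and abelian. Since $F$ is orientable and has no boundary, it is a torus or an open annulus. ∎

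**Lemma 8.** *A component $Y$ of $W$ whose interior contains a noncanonical incompressible torus $T$ is Seifert fibered.*

*Proof.* Choose an incompressible torus $T'\subset\operatorname{Int}W$ that cannot be isotoped off $T$. It meets $T$, so it lies in $Y$.

*Step 1: blocks exhausting $Y$.* Let $L\subset Y$ be a compact connected set containing $T\cup T'$. Choose a compact surface $R\subset\partial Y$ with $L\cap\partial Y\subset\operatorname{Int}R$. By Lemma 7, we can take $R$ to consist of torus components of $\partial Y$ and of annuli with essential cores in the noncompact components. Noncompact components have infinite weight, so we may take each annulus of $R$ to have weight greater than $C_1$.

Choose $n$ with $L\cup R\subset\operatorname{Int}K_n$. Push $\partial W_n\setminus R$ slightly into $W_n$, staying away from $L$, and let $B$ be the component containing $L$ of the resulting block. Then $L\subset B\subset Y$, and $B\cap\partial Y$ is a union of components of $R$.

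A torus of $\partial B$ that contains an annulus component of $R$ is isotopic to a tight torus of weight greater than $C_1$. By (A), it is noncanonical.

*Step 2: $B$ is Seifert fibered.* The torus $T$ is not boundary-parallel in $B$, since it cannot be isotoped off $T'$. So $B$ is not atoroidal.

If $B$ is not Seifert fibered, let $J$ be the torus given by (F4). By (F2), any incompressible torus of $M$ can be isotoped so that its intersection with $B$ consists of incompressible annuli and tori. Then $J$ can be isotoped off it. Thus $J$ is canonical. Lemma 2(b), with $G=\mathcal C\cup\partial B$, shows that $J$ is boundary-parallel in $B$, a contradiction.

*Step 3: the core of each annulus component $R_0$ of $B\cap\partial Y$ is isotopic in $\partial B$ to a fiber.* Let $S$ be the torus of $\partial B$ containing $R_0$. By Step 1, some incompressible torus $U$ cannot be isotoped off $S$. Put $U$ in $\operatorname{Int}W$, so that it misses $R_0$, and then remove the inessential curves of $U\cap\partial B$.

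The remaining curves of $U\cap S$ are essential and miss $R_0$, so they are parallel to its core. Some annulus of $U\cap B$ that meets $S$ is not boundary-parallel in $B$, since otherwise $U$ could be pushed off $S$. By (F5), this annulus is isotopic to a vertical one. This proves the claim.

*Step 4: gluing the fibrations.* By Step 1, exhaust $Y$ by such blocks $B_1\subset B_2\subset\cdots$, each a neighborhood in $Y$ of the preceding one. Put $B_0=\emptyset$. Let $F_i$ be the frontier of $B_i$ in $Y$, and let $Y_i$ be the closure of $B_i\setminus B_{i-1}$.

The surface $F_{i-1}\cup F_i$ consists of disjoint incompressible tori and annuli, properly embedded in $B_{i+1}$. By Step 3, its boundary curves are isotopic to fibers. So by (F5), it is vertical in some Seifert fibration of $B_{i+1}$. Give $Y_i$ the restriction of this fibration.

The circle fibrations induced on $F_i$ by $Y_i$ and $Y_{i+1}$ are isotopic. On an annulus this is automatic. On a torus it holds because both extend over $B_i$, whose fibration is unique up to isotopy. Adjust the fibration of $Y_{i+1}$ in a collar of $F_i$ so that the two agree. The surfaces $F_i$ are disjoint and form a locally finite family, so this produces a Seifert fibration of $Y$. ∎

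**Proof of the Theorem.** Let $\mathcal C'$ consist of one nearby parallel copy of each torus of $\mathcal C$, chosen so that the thin products between the pairs are disjoint, locally finite, and miss $W$. Put
$$\mathcal S=\mathcal C\cup\mathcal C'\cup\partial W.$$
By Lemmas 2 and 7, this is a locally finite family of disjoint, properly embedded, incompressible tori and open annuli. We check the four conditions.

1. Each piece is $\pi_1$-injective, so its incompressible tori are incompressible in $M$. If one of them is noncanonical, the piece is a component of $W$ by $(**)$, and it is Seifert fibered by Lemma 8. Otherwise the piece is atoroidal, by Lemma 2(b) with $G=\mathcal S$.
2. Every torus of $\mathcal S$ is canonical, by $(**)$.
3. Every canonical torus is isotopic to a torus of $\mathcal C$.
4. A canonical torus is isotopic into one of the Seifert pieces $T^2\times I$ between $\mathcal C$ and $\mathcal C'$. A noncanonical incompressible torus is isotopic into a component of $W$, which is Seifert fibered by Lemma 8.

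Thus $\mathcal S$ is a JSJ splitting of $M$. ∎

## References

- [Ha] A. Hatcher, *Notes on Basic 3-Manifold Topology*, lecture notes, Cornell University.
- [Ja] W. Jaco, *Lectures on Three-Manifold Topology*, CBMS Regional Conference Series 43, Amer. Math. Soc., 1980.
- [JR1] W. Jaco and J. H. Rubinstein, PL minimal surfaces in 3-manifolds, *J. Differential Geom.* 27 (1988), 493–524.
- [JR2] W. Jaco and J. H. Rubinstein, 0-efficient triangulations of 3-manifolds, *J. Differential Geom.* 65 (2003), 61–168.
- [JS] W. Jaco and P. B. Shalen, Seifert fibered spaces in 3-manifolds, *Mem. Amer. Math. Soc.* 21 (1979), no. 220.
- [Jo] K. Johannson, *Homotopy Equivalences of 3-Manifolds with Boundaries*, Lecture Notes in Math. 761, Springer, 1979.
- [M1] S. Maillot, A JSJ splitting for triangulated open 3-manifolds, arXiv:0802.1447.
- [M2] S. Maillot, Some open 3-manifolds and 3-orbifolds without locally finite canonical decompositions, arXiv:0802.1438.
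- [M3] S. Maillot, One-ended 3-manifolds without locally finite toric decompositions, arXiv:2011.05015.
- [NS] W. D. Neumann and G. A. Swarup, Canonical decompositions of 3-manifolds, *Geom. Topol.* 1 (1997), 21–40.
- [Sa] M. Sakuma, Minimal genus Seifert surfaces for special arborescent links, *Osaka J. Math.* 31 (1994), 861–905.
- [Wa] F. Waldhausen, On irreducible 3-manifolds which are sufficiently large, *Ann. of Math.* 87 (1968), 56–88.
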